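\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{On the generator of the generalized Ornstein-Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Behme and Lindner proved that generalized Ornstein-Uhlenbeck processes have the Feller property, computed their generator, and showed that the test functions form a core. We give a short proof of this theorem in full generality. By stopping the exponential functional of the driving L\'evy process, we write down test functions which solve the resolvent equation up to an arbitrarily small error. No moment estimates, removal of large jumps, perturbation theory or smoothing are needed. The proof also applies in higher dimensions.
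\end{abstract}

\section{Introduction}

Let $(U,L)^T$ be a bivariate L\'evy process such that $U$ has no jumps of size $-1$. The associated {\it generalized Ornstein-Uhlenbeck (GOU) process} started in $x\in\RR$ is the solution of
\begin{equation}\label{eq-sde}
V_t^x=x+\int_{(0,t]}V_{s-}^x\,dU_s+L_t,\quad t\geq0.
\end{equation}
Closely related to it is the {\it exponential functional}
\begin{equation}\label{eq-I}
I_t=\int_{(0,t]}\cE_{s-}\,dL_s,\quad t\geq 0,
\end{equation}
where $\cE=\cE(U)$ is the stochastic exponential of $U$.

Behme and Lindner \cite[Thm.~3.1]{BL} showed that $V$ is a Feller process, found its generator $A^V$ on an explicit space $S(\RR)$, and proved that each of $C_c^\infty(\RR)$, $C_c^2(\RR)$ and $S(\RR)$ is a core. This is the theorem from which they derive their equations for the law of $I_\infty$, and hence their injectivity results. It has since been used, e.g., in \cite{BHL,BLR}. Our aim is to give a simpler proof of it.

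The hard part is the assertion on cores. The usual method is to find a space of smooth functions which is invariant under the semigroup $T_tf(x)=E[f(V_t^x)]$. A special case shows what goes wrong with this method, and how stopping helps.

\begin{example}\label{ex-start}
Let $L=0$ and let $U$ be a compound Poisson process whose jumps are positive and have infinite mean. Then $V_t^x=\cE_tx$ with $\cE_t=\prod_{s\leq t}(1+\Delta U_s)\geq1+U_t$. Choose $f\in C_c^\infty(\RR)$ with $f\geq0$ on $[0,\infty)$ and $f(x)=x$ near $0$. For $t>0$, Fatou's lemma gives
$$\liminf_{x\downarrow0}\frac{T_tf(x)-T_tf(0)}{x}\geq E[\cE_t]=\infty.$$
Thus $T_tf$ is not even differentiable. However, if $\tau$ is the first time at which $\cE$ exceeds a given level $n$, then $1\leq\cE_t\leq n$ for $t<\tau$, so that
$$u(x)=E\int_0^{\tau}e^{-t}f(\cE_tx)\,dt$$
is again in $C_c^\infty(\RR)$. The size of the jump at time $\tau$ plays no role.
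\end{example}

In general we put $u(x)=E\int_0^\tau e^{-t}f(\cE_tx+I_t)\,dt$, where $\tau$ is a stopping time before which $\cE$, $1/\cE$ and $I$ are bounded. Then $u\in C_c^\infty(\RR)$ for the same reason as in the example, and It\^o's formula shows that
$$\|u-A^Vu-f\|\leq\|f\|\,E[e^{-\tau}].$$
The right hand side can be made arbitrarily small, and this is the core property.

Section \ref{sec-background} lists the textbook facts on which the proof rests. In Section \ref{sec-main} we state and prove the theorem and compare the argument with earlier ones. Section \ref{sec-multi} carries it over to processes in $\RR^d$.

\section{Background and notation}\label{sec-background}

Let $Z=(U,L)^T$ have characteristic triplet $(\gamma_Z,A_Z,\nu_Z)$ with respect to the truncation function $z\one_{|z|\leq1}$. We use the augmented natural filtration of $Z$. With the row vector $g(x)=(x,1)$, Equation \eqref{eq-sde} reads $dV_t^x=g(V_{t-}^x)\,dZ_t$. The supremum norm is denoted by $\|\cdot\|$. A subscript $c$ on a function space indicates compact support, and $C_0^k(\RR)$ consists of the $C^k$-functions which vanish at infinity along with their first $k$ derivatives. We write $C_0(\RR)=C_0^0(\RR)$.

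Equation \eqref{eq-sde} and the equation $\cE_t=1+\int_{(0,t]}\cE_{s-}\,dU_s$ have unique c\`adl\`ag solutions \cite[Thm.~V.7]{Protter}. By linearity,
\begin{equation}\label{eq-affine}
V_t^x=\cE_tx+V_t^0.
\end{equation}
Uniqueness also gives $V^x_{s+t}=\tilde\cE_tV_s^x+\tilde V_t^0$, where the tilde refers to the driving process $Z_{s+\cdot}-Z_s$. The latter is a copy of $Z$ independent of the past at time $s$, so $V$ is a time homogeneous Markov process. If $U$ has no jumps of size $-1$, then almost surely neither $\cE_t$ nor $\cE_{t-}$ ever vanishes \cite[Thm.~I.4.61]{JS}, so that $1/\cE$ is c\`adl\`ag as well.

Next we recall It\^o's formula. For bounded $f\in C^2(\RR)$, $y\in\RR$ and $h\in\RR^{1\times2}$ let
\begin{align*}
\Lambda f(y,h):={}&f'(y)h\gamma_Z+\frac12f''(y)hA_Zh^T\\
&+\int_{\RR^2}\left(f(y+hz)-f(y)-f'(y)hz\one_{|z|\leq1}\right)\nu_Z(dz).
\end{align*}
If $H$ is adapted and c\`adl\`ag, $X_t=x+\int_{(0,t]}H_{s-}\,dZ_s$ and $\lambda\geq0$, then
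\begin{equation}\label{eq-ito}
M_t:=e^{-\lambda t}f(X_t)-f(x)+\int_0^te^{-\lambda s}\big(\lambda f(X_s)-\Lambda f(X_s,H_s)\big)\,ds
\end{equation}
is a local martingale. Indeed, let $B$ be the Brownian part and $\tilde N$ the compensated jump measure of $Z$. Then It\^o's formula (e.g.\ \cite[Thm.~4.4.7]{Applebaum}) says that
\begin{align*}
M_t={}&\int_0^te^{-\lambda s}f'(X_{s-})H_{s-}\,dB_s\\
&+\int_{(0,t]}\int_{\RR^2}e^{-\lambda s}\big(f(X_{s-}+H_{s-}z)-f(X_{s-})\big)\,\tilde N(ds,dz),
\end{align*}
where the first integrand is locally bounded and the second is dominated by a locally bounded process times $1\wedge|z|$.

Finally, the generator $A$ of a strongly continuous contraction semigroup is closed and satisfies
\begin{equation}\label{eq-diss}
\|u\|\leq\|u-Au\|,\quad u\in D(A),
\end{equation}
see \cite[Cor.~1.1.6 and Prop.~1.2.1]{EK}.

\section{Feller property, generator and cores}\label{sec-main}

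The process $V$ is called a {\it Feller process} if for each $f\in C_0(\RR)$
$$\mbox{(F1)}\quad T_tf\in C_0(\RR)\ \mbox{ for all }t\geq0,\qquad\quad
\mbox{(F2)}\quad\lim_{t\downarrow0}\|T_tf-f\|=0.$$
Its {\it generator} is then $A^Vf=\lim_{t\downarrow0}t^{-1}(T_tf-f)$, and $D(A^V)$ consists of those $f\in C_0(\RR)$ for which the limit exists in norm. A subspace $D\subset D(A^V)$ is a {\it core} if for each $v\in D(A^V)$ there are $v_k\in D$ with $v_k\to v$ and $A^Vv_k\to A^Vv$ in norm.

For deterministic $U$, the generator and a core were found by Sato and Yamazato \cite[Thm.~3.1]{SY}, and an invariant core by Priola and Trac\`a \cite[Sect.~3.2]{PT}. K\"uhn \cite[Thm.~1.1]{Kuehn} characterizes when a well-posed L\'evy-driven equation with a continuous coefficient of linear growth defines a Feller process with the test functions in its domain. Her theorem covers \eqref{eq-sde}, but makes no assertion on cores. There is also a general theory of generators and cores for convolution semigroups on Lie groups, due to Hunt \cite{Hunt} and Duflo \cite{Duflo} (see \cite[Sect.~3]{Glowacki} for a summary). It is relevant here because $x\mapsto V_t^x$ belongs to the affine group. None of these results, and no result of \cite{BL}, is used in the proof below.

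\begin{theorem}[Behme and Lindner {\cite[Thm.~3.1]{BL}}]\label{thm-main}
Assume that $\nu_Z(\{-1\}\times\RR)=0$, and write $\gamma_Z=(\gamma_U,\gamma_L)^T$ and
$A_Z=\left(\begin{smallmatrix}\sigma_U^2&\sigma_{U,L}\\ \sigma_{U,L}&\sigma_L^2\end{smallmatrix}\right)$.
Then the solution $V$ of \eqref{eq-sde} is a Feller process. Every function in
$$S(\RR):=\Big\{f\in C_0^2(\RR):\lim_{|x|\to\infty}\big(|xf'(x)|+|x^2f''(x)|\big)=0\Big\}$$
belongs to $D(A^V)$ and satisfies $A^Vf=Gf$, where
\begin{align}
Gf(x):={}&\Lambda f(x,g(x))\label{eq-G}\\
={}&f'(x)(x\gamma_U+\gamma_L)+\frac12f''(x)(x^2\sigma_U^2+2x\sigma_{U,L}+\sigma_L^2)\nonumber\\
&+\int_{\RR^2}\big(f(x+xz_1+z_2)-f(x)-f'(x)(xz_1+z_2)\one_{|z|\leq1}\big)\,\nu_Z(dz).\nonumber
\end{align}
Each of $C_c^\infty(\RR)$, $C_c^2(\RR)$ and $S(\RR)$ is a core for $A^V$.
\end{theorem}

\begin{proof}
(i) {\it $G$ maps $S(\RR)$ into $C_0(\RR)$.} For $f\in S(\RR)$ let $R_f(x,z)$ be the integrand in \eqref{eq-G}, and put
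$$K(f):=\sup_{y\in\RR}\left\{|f(y)|+(1+|y|)|f'(y)|+(1+|y|)^2|f''(y)|\right\}<\infty.$$
Note that $|g(x)z|\leq(1+|x|)|z|$. If $|z|\leq1/2$, every $y$ between $x$ and $x+g(x)z$ therefore satisfies $1+|y|\geq(1+|x|)/2$, and Taylor's formula gives $|R_f(x,z)|\leq2K(f)|z|^2$. For arbitrary $z$, the triangle inequality gives $|R_f(x,z)|\leq2K(f)$. Hence
\begin{equation}\label{eq-bound}
|R_f(x,z)|\leq8K(f)(1\wedge|z|^2)\quad\mbox{and}\quad\|Gf\|\leq CK(f),
\end{equation}
with $C$ depending only on the triplet of $Z$. The first two terms of $Gf$ are in $C_0(\RR)$, and so is $R_f(\cdot,z)$ whenever $z_1\neq-1$. By dominated convergence, $Gf\in C_0(\RR)$.

\medskip
(ii) {\it Feller property and generator.} Since $\cE_t\neq0$, (F1) follows from \eqref{eq-affine} by dominated convergence. Let $f\in S(\RR)$ and take $X=V^x$, $H=g(V^x)$ and $\lambda=0$ in \eqref{eq-ito}. By (i), $M$ is bounded on bounded time intervals, so $E[M_t]=0$. That is,
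\begin{equation}\label{eq-dynkin}
T_tf(x)-f(x)=\int_0^tT_sGf(x)\,ds.
\end{equation}
In particular $\|T_tf-f\|\leq t\|Gf\|$. This proves (F2), because $S(\RR)$ is dense in $C_0(\RR)$ and the $T_t$ are contractions. Applying (F2) to $Gf$, we get from \eqref{eq-dynkin}
$$\left\|t^{-1}(T_tf-f)-Gf\right\|\leq\sup_{s\leq t}\|T_sGf-Gf\|\to0,\quad t\downarrow0.$$
Thus $f\in D(A^V)$ and $A^Vf=Gf$.

\medskip
(iii) {\it The set $\{u-Gu:u\in C_c^\infty(\RR)\}$ is dense in $C_0(\RR)$.} It suffices to approximate a given $f\in C_c^\infty(\RR)$, with support in $[-r,r]$, say. With $I$ as in \eqref{eq-I}, define
$$W_t(x):=\cE_tx+I_t=x+\int_{(0,t]}\cE_{s-}\,g(x)\,dZ_s,\qquad f_t(x):=f(W_t(x)).$$
The map $W_t$ is affine with slope $\cE_t$. Hence $f_t'(x)=\cE_tf'(W_t(x))$, $f_t''(x)=\cE_t^2f''(W_t(x))$ and $f_t(x+g(x)z)=f(W_t(x)+\cE_tg(x)z)$, which shows that
\begin{equation}\label{eq-key}
\Lambda f\big(W_t(x),\cE_tg(x)\big)=Gf_t(x).
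\end{equation}
For $n\in\NN$ let
\begin{align*}
\tau_n&:=n\wedge\inf\left\{t\geq0:|\cE_t|+|\cE_t^{-1}|+|I_t|>n\right\},\\
u_n(x)&:=E\int_0^{\tau_n}e^{-t}f_t(x)\,dt.
\end{align*}
The stopping times $\tau_n$ do not depend on $x$. They tend to infinity almost surely, as c\`adl\`ag paths are bounded on bounded intervals.

For $t<\tau_n$, the function $f_t$ vanishes on $\{|x|>n(r+n)\}$ and satisfies $\|f_t^{(k)}\|\leq n^k\|f^{(k)}\|$ for all $k\geq0$. So $u_n$ can be differentiated under the integral signs any number of times, and $u_n\in C_c^\infty(\RR)$. The same bounds give $K(f_t)\leq c_n$ for $t<\tau_n$, with a deterministic constant $c_n$. By \eqref{eq-bound}, Fubini's theorem applies to the $\nu_Z$-integral in $Gu_n$, and
\begin{equation}\label{eq-Gu}
Gu_n(x)=E\int_0^{\tau_n}e^{-t}Gf_t(x)\,dt.
\end{equation}

Now fix $x$ and take $X=W(x)$, $H=\cE g(x)$ and $\lambda=1$ in \eqref{eq-ito}. By \eqref{eq-key}, the resulting local martingale is
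$$M_t=e^{-t}f_t(x)-f(x)+\int_0^te^{-s}\big(f_s(x)-Gf_s(x)\big)\,ds.$$
On the closed interval $[0,\tau_n]$ it is bounded by $3\|f\|+Cc_n$. Hence $E[M_{\tau_n}]=0$, which by \eqref{eq-Gu} means that
\begin{equation}\label{eq-resolvent}
u_n(x)-Gu_n(x)=f(x)-E\left[e^{-\tau_n}f_{\tau_n}(x)\right].
\end{equation}
As $x$ was arbitrary, $\|u_n-Gu_n-f\|\leq\|f\|\,E[e^{-\tau_n}]\to0$.

\medskip
(iv) {\it Cores.} Let $v\in D(A^V)$. By (ii) and (iii) there are $v_k\in C_c^\infty(\RR)$ with $v_k-A^Vv_k\to v-A^Vv$. Then $v_k\to v$ by \eqref{eq-diss}, and consequently $A^Vv_k\to A^Vv$. So $C_c^\infty(\RR)$ is a core. Since $C_c^\infty(\RR)\subset C_c^2(\RR)\subset S(\RR)\subset D(A^V)$, so are the other two spaces.
\end{proof}

\begin{remark}
In \cite{BL} the cores are obtained in three stages. First, $S(\RR)$ is shown to be invariant under $T_t$ when $Z$ has finite second moments, using a time reversal identity and moment results for exponential functionals. Example \ref{ex-start} shows that some such restriction is needed. Second, the large jumps are added, following \cite{SY}, by means of the Hille-Yosida theorem and a perturbation theorem for closed operators. Third, cut-off and smooth approximation lead from $S(\RR)$ to $C_c^2(\RR)$ and on to $C_c^\infty(\RR)$. Identity \eqref{eq-resolvent} replaces all three stages. Large jumps need no separate treatment, since the jump at time $\tau_n$ enters only through a term bounded by $\|f\|$. In addition, \eqref{eq-dynkin} removes the need for the two results quoted in \cite{BL} to pass from pointwise to uniform limits.
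\end{remark}

\begin{remark}
The Taylor estimate in (i) and the argument for (F1) are those of \cite{BL}. Reading off the generator from \eqref{eq-dynkin} is standard, and is done for deterministic $U$ in \cite[Sect.~3.2]{PT}. Step (iv) is the usual dense range criterion \cite[Prop.~1.3.1]{EK}.

What we add is step (iii), whose ingredients have the following origins. The map $W_t$ composes the infinitesimal affine maps of \eqref{eq-sde} in reverse order, as in the backward iteration of random functions (see \cite{DF}). It has the same law as $x\mapsto V_t^x$ for each fixed $t$ \cite[Lem.~3.1]{BLM}, a fact which motivates its use but is not needed. Equation \eqref{eq-key} expresses the translation invariance of the generator of a L\'evy process on a group, as in \cite{Hunt}. Equation \eqref{eq-resolvent} is Dynkin's formula for $W$. The reverse order is what makes $G$ act on the starting point $x$, so that it can be taken out of the expectation even after stopping.
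\end{remark}

\section{Higher dimensions}\label{sec-multi}

Now let $Z=(U,L)$ be a L\'evy process in $\RR^{d\times d}\times\RR^d$, which we identify with the Euclidean space $\RR^{d^2+d}$. For $x\in\RR^d$ let $g(x)$ be the matrix of the linear map $z=(z_1,z_2)\mapsto z_1x+z_2$. Write $f'$ for the gradient, as a row vector, and $f''$ for the Hessian of $f\in C^2(\RR^d)$. Define $\Lambda f(y,h)$ as before, now for $h\in\RR^{d\times(d^2+d)}$ and with second order term $\frac12\operatorname{tr}(f''(y)hA_Zh^T)$. Let $S(\RR^d)$ be the space of all $f\in C_0^2(\RR^d)$ with $|x||f'(x)|+|x|^2|f''(x)|\to0$ as $|x|\to\infty$.

\begin{theorem}
Assume that $\nu_Z(\{z:\det(\mathrm{Id}+z_1)=0\})=0$. Then the solution of $dV_t=(dU_t)V_{t-}+dL_t$ is a Feller process in $\RR^d$. We have $S(\RR^d)\subset D(A^V)$ and $A^Vf(x)=\Lambda f(x,g(x))$ for $f\in S(\RR^d)$, and $C_c^\infty(\RR^d)$ is a core for $A^V$.
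\end{theorem}

\begin{proof}
There are now two stochastic exponentials,
$$P_t=\mathrm{Id}+\int_{(0,t]}(dU_s)P_{s-}\quad\mbox{and}\quad Q_t=\mathrm{Id}+\int_{(0,t]}Q_{s-}\,dU_s.$$
Almost surely all matrices $\mathrm{Id}+\Delta U_t$ are invertible. By \cite[Thm.~1]{Karandikar}, this implies that $P$ and $Q$ are invertible with c\`adl\`ag inverses. We have $V_t^x=P_tx+V_t^0$, and the Markov property, formula \eqref{eq-ito} and the inequality $|g(x)z|\leq(1+|x|)|z|$ hold as before. Hence steps (i), (ii) and (iv) of the proof of Theorem \ref{thm-main} apply with $P$ in place of $\cE$.

In step (iii) replace $\cE$ by $Q$, also in the definition of $I$, and use operator norms for $Q_t$, $Q_t^{-1}$ and the derivatives of $f$. Then $W_t(x)=x+\int_{(0,t]}Q_{s-}g(x)\,dZ_s$, and
$$f_t'(x)=f'(W_t(x))Q_t,\qquad f_t''(x)=Q_t^Tf''(W_t(x))Q_t,$$
$$f_t(x+g(x)z)=f(W_t(x)+Q_tg(x)z).$$
These identities give \eqref{eq-key}. The bounds on the support and the derivatives of $f_t$ for $t<\tau_n$ are unchanged, and so is the rest of the step.
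\end{proof}

\end{document}
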